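# Short-run Fairness in Online Bipartite Matching: How Much History Is Needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform allocates limited supply to customers who arrive online, and each day it is scored by the service rate of its worst-served customer type. This is the short-run fairness objective of Ma, Xu and Xu (2020), who analyzed it for a single supply type with known arrival rates. We determine its competitive ratio, up to constant factors, on arbitrary bipartite graphs and as a function of the available data.

With $n$ units of supply, unknown rates, and records of $k\ge\ln^5 n$ past days, the optimal ratio is

$$\Theta\left(\frac{1}{\log\log n+\sqrt{\log n/\log k}}\right).$$

A polynomial-time algorithm attains this ratio. The same tradeoff governs online load balancing with restricted assignments.

Thus history is a poor substitute for knowing the rates. To match the known-rate guarantee, $n^{\Theta(1/(\log\log n)^2)}$ days are necessary and sufficient.

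## 1. Introduction

In online bipartite matching, a set of servers is fixed in advance and customers arrive one at a time. Each customer must be given a compatible free server immediately, or be turned away. Ma, Xu and Xu (2020) proposed judging such a system by the group it serves worst. Their *long-run* objective pools service over many days, and they show that it admits a constant competitive ratio. Their *short-run* objective audits each day separately:

$$\text{Short-Run Fairness}=\mathbb E\left[\min_{\text{groups}}\frac{\mathbb E[\text{number served}\mid\text{what arrived}]}{\text{number arrived}}\right].$$

The minimum now sits inside the expectation, so one unusual event anywhere in the graph can decide the day's score. The usual linear program no longer bounds the clairvoyant optimum, and for this reason their short-run analysis is confined to one supply type.

Rare events are also the hardest to estimate from data. We therefore ask:

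1. What is the competitive ratio for short-run fairness on a general graph?
2. How does it change when the rates must be learned from $k$ past days?

### 1.1 Main Contributions

We answer both questions for homogeneous groups, meaning that each customer type is a group. Let $n$ be the total supply, and put

$$\Psi(n,k)=\ln\ln n+\sqrt{\ln n/\ln k}.$$

**For every $k\ge\ln^5n$, the competitive ratio is $\Theta(1/\Psi(n,k))$.**

We first solve a load balancing problem. From $k$ days of data, our algorithm assigns every customer online, with maximum load $O(\Psi)$ times the typical offline optimum (**Theorem 1**). A lottery at each server turns this into an $\Omega(1/\Psi)$-competitive fair allocation (**Theorem 2**). Both guarantees hold in every arrival order.

No algorithm does better, even with unlimited computation and stationary arrivals (**Theorem 3**). Homogeneity is needed: with groups of two types, the ratio is polynomially small even when the rates are known (**Proposition 1**).

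### 1.2 Insights about Fairness and Data

1. On large graphs, a daily audit has a cost that a long-run audit does not. With known rates this cost is only doubly logarithmic.
2. Moderate amounts of data leave most of the uncertainty in place. With $\ln^c n$ days, for any fixed $c\ge5$, the ratio is $\Theta(\sqrt{\log\log n/\log n})$.
3. Spare capacity can replace data. History certifies probabilities only down to $k^{-\Theta(1)}$, but $x$ extra layers of capacity amplify this to $k^{-\Theta(x)}$. This amplification is the source of the square root.

### 1.3 Organization of Paper

Section 2 gives the model. Theorems 1 and 2 are in Section 3, Theorem 3 is in Section 4, and Proposition 1 is in Section 5. Section 6 discusses limitations. Two proofs are deferred to Appendix A.

### 1.4 Literature Review

**Online matching and fairness.** For one supply type, Ma, Xu and Xu (2020) prove a short-run ratio of $0.863$ when the total rate is at most one, an upper bound of $0.942$, and asymptotic optimality under heavy demand; see also Ma and Xu (2024). For the objective of maximizing the number of matches, Duetting, Feldman and Molina (2026) show that the optimal ratio with known rates is $1-e^{1-e}$.

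**Online load balancing.** The adversarial ratio is $\Theta(\log n)$ (Azar, Naor and Rom 1995). Im et al. (2024) prove a lower bound of $\Omega(\sqrt{\log n})$ in random order, without history.

The closest work is Bansal, Prabhu, Singla and Sundaram (2026). Extending the power of two choices (Azar et al. 1999), they obtain the optimal ratio $O(\log\log n)$ when arrivals are i.i.d. edges of a known graph. They ask about more general jobs and about unknown distributions. We treat arbitrary neighborhoods and learned distributions. Three ingredients of our proof also appear in theirs: doubly exponential scales, absorbing the first arrivals at each server so that the rest form small components, and running a greedy rule inside those components.

**Samples and prices.** For many prophet inequalities, one sample is about as good as the distribution (Azar, Kleinberg and Weinberg 2014). Theorem 3 shows that this fails badly here. Guiding assignments by one weight per server follows Agrawal, Zadimoghaddam and Mirrokni (2018) and Lattanzi et al. (2020). Lemma 8 adapts the exponential potential of Aspnes et al. (1997). Our hard instances use the low-before-high pattern of online booking (Ball and Queyranne 2009).

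## 2. Model

**Graph.** There are $n$ servers of unit capacity. An offline agent of capacity $b$ counts as $b$ servers. There are finitely many customer types, and type $j$ has a nonempty set $N_j$ of compatible servers. We use $j$ both for a customer and for its type.

**Arrivals and history.** Each day, type $j$ arrives as an independent Poisson process of rate $\lambda_j\ge0$ on $[0,1]$. The algorithm knows the graph and sees $k$ independent past days. It then serves today's customers $A$ online. We write $k=\infty$ when the rates are known.

**Fairness objective.** Let $A_j$ and $X_j$ be the numbers of type-$j$ customers who arrive and who are served today. Let $\mathcal H$ consist of the history and today's arrivals, with their times. Then

$$\operatorname{FAIR\text{-}S}=\mathbb E\left[\min_{j:A_j>0}\frac{\mathbb E[X_j\mid\mathcal H]}{A_j}\right],$$

where an empty minimum equals $1$. The inner expectation is over the algorithm's coins only. In particular it does not average over the arrival order, which is also the reading used in the $0.942$ bound of Ma, Xu and Xu.

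**Competitive ratio.** $\mathrm{OPT}$ is the best value of an algorithm that sees today's arrivals in advance. The competitive ratio is the best guarantee on $\operatorname{FAIR\text{-}S}/\mathrm{OPT}$ over all instances with $n$ servers. We assume throughout that $n$ exceeds a large absolute constant.

**Probabilistic tools.** Let $B_a$ be the set of customers arriving in $a$ days. We use three standard facts. See Last and Penrose (2017) for the first two. For the third, see van den Berg and Kesten (1985) and, for its Poisson form, Meester and Roy (1996).

- *Mecke formula.* For $f\ge0$, the expected sum of $f(j_1,\dots,j_m;B_1\setminus\{j_1,\dots,j_m\})$ over tuples of distinct customers equals $\sum_{j_1,\dots,j_m}\lambda_{j_1}\cdots\lambda_{j_m}\,\mathbb Ef(j_1,\dots,j_m;B_1)$, where this sum is over types.
- *Poincaré inequality.* $\operatorname{Var}F(B_a)\le a\sum_j\lambda_j\,\mathbb E[(F(B_a+j)-F(B_a))^2]$.
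- *BK inequality.* For increasing events $\mathcal E_1,\dots,\mathcal E_m$, the probability that $B_a$ contains disjoint sets $W_u\in\mathcal E_u$ is at most $\prod_u\Pr[B_a\in\mathcal E_u]$.

## 3. Short-run Fairness with Homogeneous Groups

We may assume $\ln^5n\le k\le n$. With more data, or with known rates, we use or simulate exactly $n$ days.

### 3.1 Benchmark

For a set $B$ of customers, let $M(B)$ be the least possible maximum load when each customer is assigned to a compatible server. This quantity replaces the linear program. The following lemma is used several times.

**Lemma 1.** *Suppose $F(\emptyset)=0$ and adding a customer increases $F$ by $0$ or $1$. If $\mu=\mathbb EF(B_a)>0$, then $\Pr[F(B_{2a})\le\mu/2]\le8/\mu$.*

*Proof.* Let $m(s)=\mathbb EF(B_s)$. Then $m'(s)=\sum_j\lambda_j\mathbb E[F(B_s+j)-F(B_s)]$, so the Poincaré inequality gives $\operatorname{Var}F(B_s)\le s\,m'(s)$.

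Since $\int_a^{2a}m'/m^2\le1/\mu$, some $s\in[a,2a]$ has $m'(s)\le m(s)^2/(a\mu)$. For this $s$, Chebyshev's inequality gives $\Pr[F(B_s)\le m(s)/2]\le8/\mu$. Finally, $m(s)\ge\mu$, and we can couple so that $B_s\subseteq B_{2a}$. ∎

Let $L$ be the larger of $1$ and an integer median of $M$ over half of the past days. Call $L$ *typical* if $\Pr[M(A)\le L]\ge1/3$, and either $L=1$ or $\Pr[M(A)\ge L]\ge1/3$. By Hoeffding's inequality, $L$ is typical with probability $1-e^{-\Omega(k)}$.

**Lemma 2.** *If $L$ is typical, then $\mathrm{OPT}\le72/L$.*

*Proof.* Assume $L>1$. Suppose a day has score $\alpha>0$. Then each server set $U$ contains the neighborhoods of at most $|U|/\alpha$ customers. By Hall's theorem, $M(A)\le\lceil1/\alpha\rceil\le2/\alpha$.

Since $M$ is subadditive, $\mu=\mathbb EM(B_{1/2})\ge L/6$. Lemma 1 gives $\mathrm{OPT}\le8/\mu+4/\mu\le72/L$. ∎

### 3.2 Algorithm and Intuition

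**Parameters.** Put

$$x=\Big\lceil4\ln\ln n+2\sqrt{\tfrac{\ln n}{\ln k}}\Big\rceil,\quad D=\lceil e^{9x}\rceil,\quad g=\tfrac12\ln k,\quad G=xg,\quad C_0=16L,\quad C=120C_0.$$

Let $\bar t$ be the largest integer $t\ge0$ with $2^{-t}g\ge50x$, or $0$ if there is none. Set $g_t=2^{t-\bar t}g$ for $0\le t\le\bar t$. Then

$$\bar t\le\log_2\ln n\le \tfrac x2,\qquad \tfrac52\ln\ln n\le g_0<100x,\qquad g_t\ge100x\ \ (t\ge1),\qquad xG\ge\ln 2n.\tag{1}$$

The symbols $c_1,c_2,c_3$ denote sufficiently large absolute integer constants, chosen in this order.

**Ranks and lists.** Each server has a real *rank* $\rho_i$, which acts as the logarithm of a price. Write $\rho_{\max}=\max_i\rho_i$.

Each customer $j$, past or present, draws independent marks $\xi_{ji}\in[0,1]$ with density proportional to $n^{2\xi}$. It orders $N_j$ by increasing $\rho_i+\xi_{ji}$. Its *first choice* $a_j$ is the first server in this order. Its *list* $Q_j$ consists of the first $D$ servers, or all of $N_j$ if there are fewer. Once the ranks are fixed, we regard $a_j$ and $Q_j$ as part of the type.

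At a *threshold* $r$, servers of rank above $r$ are *deleted*. Define

$$N_j^r=\{i\in N_j:\rho_i\le r\},\qquad Q_j^r=\{i\in Q_j:\rho_i\le r+1\}.$$

Customer $j$ is *narrow* at $r$ if $r<\rho_{\max}$ and $N_j^r\subseteq Q_j$. Because the marks lie in $[0,1]$,

$$\text{if }j\text{ is not narrow at }r,\text{ then }|Q_j^r|=D\text{ or }Q_j^r=N_j.\tag{2}$$

Let $b_j=\min_{i\in N_j}\rho_i$. Let $r_t(j)$ be the least multiple of $g_t$ that is at least $b_j+g_t$; it increases with $t$. If $i\in N_j^{r_t(j)}$, then $r_t(j)\in[\rho_i,\rho_i+2g_t)$. So for each $t$, a server meets at most two such thresholds.

**Spanning.** Fix a threshold $r$ and an integer capacity $c$. A set of customers is *independent* if each member $j$ can be assigned within $N_j^r$, with at most $c$ customers per server. This defines a transversal matroid, and "$B$ spans $j$" has its usual meaning.

A set $U$ of undeleted servers is *full* for $B$ if there are disjoint sets $H_i\subseteq B$ of size $c$, one for each $i\in U$, such that every $j\in H_i$ has $i\in N_j^r\subseteq U$. A server is *frozen* by $B$ if it lies in a full set.

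**Lemma 3.**

1. *The frozen servers form a full set, and $B$ spans a new customer $j$ exactly when all of $N_j^r$ is frozen.*
2. *If the threshold falls or ranks rise, each frozen server stays frozen or is deleted. Hence spanned customers stay spanned.*
3. *If $U$ is full for $B$ at capacity $qc$, then $B$ contains $q$ disjoint sets, each making $U$ full at capacity $c$.*

*Proof.* If $U$ and $U'$ are full, keep the sets $H_i$ for $i\in U$ and use the sets $H'_i$ for $i\in U'\setminus U$. These are disjoint, because the latter customers have an undeleted neighbor outside $U$. So $U\cup U'$ is full.

If $N_j^r$ lies in a full set $U$, then $\bigcup_iH_i$ is independent and uses all the capacity of $U$, so it spans $j$. Conversely, suppose $B$ spans $j$, and fix a maximum assignment of $B$. There is no augmenting path from $j$, so the servers reachable from $j$ by alternating paths form a full set.

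For part 2, remove the newly deleted servers from $U$. For part 3, split each $H_i$ into $q$ equal parts. ∎

**Learning the ranks.** For a block $B$ of four days, server $i$ has the following *alarms*, all at capacity $C_0$. Each alarm has a *tolerance*.

- **(A1)** More than $c_1L$ customers of $B$ have first choice $i$. The tolerance is $1/8$.
- **(A2)** More than $LDe^h\ln n$ customers $j\in B$ have $i\in Q_j$ and are spanned by $B-j$ at threshold $\rho_i-h$. There is one such alarm for each $h\in\mathcal M=\{2g_t+2:t\le\bar t\}\cup\{G+2\}$. The tolerance is $1/8$.
- **(A3)** We have $\rho_i+g_t<\rho_{\max}$, and $B$ freezes $i$ at threshold $\rho_i+g_t$. There is one such alarm for each $t\le\bar t$. The tolerance is $e^{-g_t/2}$.

> **Algorithm 1 (LEARN).** Let $\eta=1/(4\ln n)$, and let $\mathbf e_i$ be the $i$th unit vector. Start from $\rho=0$ and run $R=\lfloor\ln(2n)/\eta\rfloor+1$ rounds. In each round:
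>
> 1. Take $\lfloor k/(8R)\rfloor$ unused blocks of four days.
> 2. For each server $i$ and each of its alarms, compute the fraction of blocks on which the alarm rings under the ranks $\rho-\eta\mathbf e_i$.
> 3. Simultaneously add $\eta$ to the rank of every server for which some fraction exceeds its tolerance.

**Lemma 4.** *Given a typical $L$, with probability at least $1-n^{-2}$ the final ranks lie in $[0,\ln2n]$, and the following hold at capacity $C_0$ for every server $i$.*

- **(P1)** $\sum_{j:a_j=i}\lambda_j\le c_2L$.
- **(P2)** *For each $h\in\mathcal M$,* $\ \sum_{j:i\in Q_j}\lambda_j\Pr[A\text{ spans }j\text{ at }\rho_i-h]\le2LDe^h\ln n$.
- **(P3)** *If $\rho_i+g_t<\rho_{\max}$, then* $\Pr[A\text{ freezes }i\text{ at }\rho_i+g_t]\le2e^{-g_t/2}$.

The proof is in Appendix A.

**Assigning today's customers.** From now on, spanning is at capacity $C$ unless stated otherwise.

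A *ladder* has $x$ rungs. Each rung has a threshold and a set of members, initially empty. A customer climbs from the bottom and joins the first rung whose members do not span it at that rung's threshold $r$. It is then assigned to a server $i\in N_j^r$ minimizing

$$y_i-8Ch_i.$$

Here $y_i$ counts the customers this ladder has already assigned to $i$. The *clock* $h_i$ is the first rung at which $i$ is neither deleted nor frozen by the earlier members, or $x+1$ if there is none. A customer spanned at every rung leaves the ladder unassigned.

> **Algorithm 2 (ASSIGN).** Let $\kappa=e^{19}$. Customer $j$ goes through the following phases until it is assigned. Whenever it is about to try a layer or rung at a threshold $r$ where it is not narrow, it is instead *diverted* to a server of $Q_j^r$ with the fewest diverted customers.
>
> **Phase 0.** Assign $j$ to $a_j$ if this phase has assigned fewer than $c_3xL$ customers there.
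>
> **Phase 1.** Every server has $x$ layers, each with room for $\lceil4C\kappa^2\rceil$ customers. Start at *level* $t=0$. For $\ell=1,\dots,x$, as long as $t<\bar t$, try layer $\ell$ at threshold $r=r_t(j)$. If some server of $N_j^r$ has room in layer $\ell$, assign $j$ there. Otherwise, increase $t$ by one if either of these holds:
>
> - (a) Some server of $N_j^r$ holds, in layer $\ell$, a customer placed at level at least $t+2$.
> - (b) At threshold $r$, $j$ is spanned by the earlier customers who left layer $\ell$ unassigned, with unchanged level $t$ and threshold $r$.
>
> If $t<\bar t$ after the last layer, then $j$ *fails* and is assigned to $a_j$.
>
> **Phase 2.** Climb the ladder whose rungs all have threshold $r_{\bar t}(j)$. There is one ladder for each value of this threshold.
>
> **Phase 3.** Climb a common ladder with thresholds $G,2G,\dots,xG$.

When Lemma 4 holds, (1) shows that no customer is narrow at $xG$. So every customer is assigned.

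The intuition is as follows. Roughly $e^h$ times more customers can reach a server if we let them look $h$ ranks upward. Such a reach should therefore be granted with probability well below $e^{-h}$.

Phase 1 doubles the reach for as long as history certifies the needed probability. Phase 2 makes a customer lose to $x$ disjoint sets of competitors, which has probability $k^{-\Omega(x)}$. That pays for steps of size $G=\frac12x\ln k$ in Phase 3. These $x$ steps must cover all the ranks, which requires $x^2\ln k\gtrsim\ln n$.

**Theorem 1.** *There is an absolute constant $c^*\ge1$ such that, with probability at least $1-1/n$, $L$ is typical and ASSIGN has maximum load at most $c^*x\,(L+M(A))$ in every arrival order.*

> **Algorithm 3 (LOTTERY).** Let $S=\lceil2c^*xL\rceil$. Each server draws a uniform number $s\in\{1,\dots,S\}$ and serves only the $s$th customer that ASSIGN sends to it.

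**Theorem 2.** *For $k\ge\ln^5n$, LOTTERY is $\Omega(1/\Psi(n,k))$-competitive for short-run fairness.*

Every spanning or freezing test is a bipartite matching computation. So the algorithms run in time polynomial in $n$ and the number of observed customers.

### 3.3 Congestion Stays Local

Fix ranks satisfying Lemma 4. Call a customer *active* if more than $c_3xL$ of today's customers share its first choice. Let $Y$ be the number of customers with a given first choice. By (P1), $\Pr[Y\ge s]\le e^{2c_2L-s}$. So, for large $c_3$,

$$\Pr[Y\ge c_3xL]\le e^{-500xL},\qquad \Pr[Y\ge c_3xL,\ Y+1\ge s]\le e^{-s/2}.\tag{3}$$

If $L>\ln n$, then with probability at least $1-n^{-2}$ nobody passes Phase 0. For the rest of this subsection, assume $L\le\ln n$.

ASSIGN depends on the arrival order and is not monotone in $A$. We bound it by a process without these defects. For each active customer $j$, this process defines sets $E^0(j)\subseteq\dots\subseteq E^{3x}(j)\subseteq Q_j$. Inactive customers have empty sets and take no part.

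**Depth $0$.** Put $E^0(j)=\{a_j\}$.

**Depths $1$ to $x+1$.** Start with level $\tau^1(j)=0$. At depth $d$, write $t=\tau^d(j)$ and $r=r_t(j)$, and put $E^d(j)=Q_j^r$. For $d\le x$, set $\tau^{d+1}(j)=t+1$ if $t<\bar t$, $j$ is narrow at $r$, and one of the following holds:

- (a′) $N_j^r$ meets $E^d(j')$ for some $j'$ with $\tau^d(j')\ge t+2$.
- (b′) At threshold $r$, $j$ is spanned by the customers $j'\ne j$ that are narrow at $r$ and have $\tau^d(j')\ge t$ and $r_t(j')=r$.

Otherwise set $\tau^{d+1}(j)=t$.

**Depths $x+2$ to $3x$.** Let $r^1(j),\dots,r^{2x}(j)$ be the thresholds of the rungs on the two ladders of $j$, in order. Put $A^1=\{j:\tau^{x+1}(j)=\bar t\}$.

A customer $j\in A^v$ belongs to $A^{v+1}$ if it is narrow at $r^v(j)$ and has disjoint *witnesses* $W_1,\dots,W_v\subseteq A-j$. Here $W_u$ must span $j$ at $r^u(j)$. It must consist of customers $j'\in A^u$ that have $r^u(j')=r^u(j)$ and are narrow there.

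For $v\ge2$, obtain $E^{x+v}(j)$ from $E^{x+v-1}(j)$ by adding $Q_j^{r^v(j)}$ if $j\in A^v$.

Join two active customers at depth $d$ if their sets $E^d$ intersect. The connected components are the *$d$-clusters*. A *cluster* is a $3x$-cluster.

**Lemma 5.**

1. *All levels and sets above are nondecreasing in $A$.*
2. *If $K$ is a $d$-cluster, running the process on $K$ alone gives its members the same levels and sets through depth $d+1$.*
3. *In any arrival order, each customer $j$ passing Phase 0 is active, and every server it then tries lies in $E^{3x}(j)$.*

*Proof.* All three parts follow by induction on depth.

For part 1, a customer whose level is unchanged by enlarging $A$ keeps any reason for promotion. A customer whose level has increased needs none. Witnesses remain witnesses.

For part 2, $K$ contains everyone who shares a first choice with one of its members, so activity is unchanged. Consider a step from depth $e\le d$ for $j\in K$. A customer used in (a′) is adjacent to $j$, so it lies in $K$. In any spanning test at threshold $r$, each customer $j'$ involved has $N_{j'}^r\subseteq E^e(j')$. Those inside and outside $K$ therefore use disjoint servers, and those outside can be dropped.

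For part 3, the level with which $j$ reaches layer $d$ is at most $\tau^d(j)$. Indeed, when the two are equal, (a) implies (a′) and (b) implies (b′). So customers entering Phase 2 lie in $A^1$. A customer joins at most one rung, so the members of different rungs provide disjoint witnesses. Hence a customer reaching its $v$th rung lies in $A^v$. ∎

In the next two lemmas, events concerning type $j$ refer to the process run on $A+j$.

**Lemma 6.** *For every server $i$,* $\ \sum_j\lambda_j\sqrt{\Pr[i\in E^{3x}(j)]}\le e^{-30x}$.

*Proof.* We begin with two estimates. If $i\in Q_j^{r_t(j)}$, then all neighbors of $j$ are deleted at threshold $\rho_i-2g_t-2$. So $j$ is spanned there with probability one, and (P2) gives

$$\Delta_t:=\max_i\sum_{j:\,i\in Q_j^{r_t(j)}}\lambda_j\le e^{10x+2g_t}.\tag{4}$$

Next, suppose $j$ is narrow and spanned at $r_t(j)$. Then its neighbor of least rank is frozen at $b_j+g_t<\rho_{\max}$. By Lemma 3, the BK inequality and (P3),

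$$\Pr[A\text{ spans }j\text{ at }r_t(j)]\le(2e^{-g_t/2})^{120}\le e^{-30g_t}.\tag{5}$$

*High levels are rare.* Suppose $j_0=j$ reaches level $t_0=t\ge1$, by a promotion from depth $d_0$. If that promotion uses (a′), it supplies a customer $j_1$ of level $t_1>t_0$ such that $Q_{j_1}^{r_{t_1}(j_1)}$ meets $Q_{j_0}$. This customer was promoted to level $t_1$ from some depth $d_1<d_0$. Continue until reaching a customer $j_m$ promoted by (b′).

Along the chain, depths strictly decrease and levels strictly increase, so its customers are distinct. At depth $d_m$, each $j_u$ with $u<m$ has level at most $t_u-1\le t_m-2$. So none of them belongs to the set that spans $j_m$.

By (1) and (4), $1+D\Delta_s\le e^{3g_s}$ for $s\ge1$. The Mecke formula and (5) now give

$$\Pr[\tau^{x+1}(j)\ge t]\le\sum_{t=t_0<\dots<t_m}e^{-15g_{t_m}}\prod_{u=1}^mD\Delta_{t_u}\le\sum_{s\ge t}e^{-15g_s+6g_s}\le e^{-8g_t}.$$

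*Depths up to $2x$.* At these depths, $E^d(j)$ is a set $Q_j^{r_t(j)}$ for some level $t$ reached by $j$. The square root is subadditive, so by (1), (3) and (4) their contribution is at most

$$\Delta_0e^{-250x}+\sum_{t\ge1}\Delta_te^{-4g_t}\le e^{-40x}+2e^{-100x}.$$

*The last ladder.* Suppose $j\in A^{x+u}$ and $i\in Q_j^{uG}$ for some $u\ge1$. Then $j$ has $x$ disjoint witnesses at $r_{\bar t}(j)$.

If $u\ge2$, a further disjoint witness spans $j$ at $(u-1)G$, and hence at $\rho_i-G-2$. If $u=1$, the latter threshold is negative, so the empty set spans $j$ there. By Lemma 3, this last witness contains two disjoint sets that span $j$ at capacity $C_0$.

Let $q_j$ be the probability that $A$ spans $j$ at threshold $\rho_i-G-2$ and capacity $C_0$. By BK and (5), the event in question has probability at most $e^{-30G}q_j^2$. By (P2), its contribution is at most

$$e^{-15G}\sum_{j:i\in Q_j}\lambda_jq_j\le e^{-15G}e^{10x+G}\le e^{-40x}.$$

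Adding the contributions proves the lemma. ∎

**Lemma 7.** *With probability at least $1-n^{-2}$, every cluster has at most $D$ customers.*

This follows from Lemma 6 by a branching argument, given in Appendix A.

### 3.4 Proofs of Theorems 1 and 2

Balancing each rung separately would cost $\ln D$ per rung. The clocks make the costs add instead of multiply.

**Lemma 8.** *Customers arrive with menus of servers. Joining customers whose menus intersect gives components of size at most $D$. Each server has a nondecreasing integer clock $h_i\in[0,x+1]$.*

*Suppose there is a choice $\sigma(j)$ from each menu such that, for every $i$ and $h$, at most $c$ customers have $\sigma(j)=i$ and arrive while $h_i=h$, where $c\ge1$. Then assigning each customer to a menu server minimizing $y_i-8ch_i$ keeps every load $y_i$ at most $8c\,(x+1+\ln(1+D))$.*

*Proof.* Work in one component, and put $\phi_i=\exp(y_i/(8c)-h_i)$. Let $\delta_j$ be the increase in potential caused by assigning $j$. By the greedy choice, $\delta_j\le\phi_{\sigma(j)}/(4c)$, evaluated when $j$ arrives.

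At any time, $\phi_i$ is at most $1$ plus its past increases, each discounted by a factor $e$ per later unit advance of the clock. Summing over arrivals,

$$\sum_j\phi_{\sigma(j)}\le D+\frac{c}{1-1/e}\sum_j\delta_j\le D+2c\sum_j\delta_j.$$

Hence $\sum_j\delta_j\le D/(2c)$, and $\phi_i\le1+D$ throughout. ∎

*Proof of Theorem 1.* By Lemmas 4 and 7 and by (3), the following holds with probability at least $1-1/n$. The value $L$ is typical, the conclusions of Lemma 4 hold, and all clusters, if there are any, have size at most $D$. Fix any arrival order. Phase 0 contributes load $O(xL)$.

*Phase 1.* The layers have total capacity $O(xL)$, so it suffices to show that nobody fails. Give a customer at level $t$ the value $\kappa^{-t}$. Fix a cluster and a layer.

Consider the customers who leave this layer unassigned, with unchanged level $t$ and threshold $r$. By (b) they are independent. So we can charge them to servers they tried, at most $C$ to each.

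A charged server $i$ had already filled this layer. Let $t_i$ be the largest level it holds there. By (a), it is charged only by levels $t\ge t_i-1$, with at most two thresholds per level. The value charged to it is therefore at most

$$2C\sum_{t\ge t_i-1}\kappa^{-t}\le4C\kappa^{1-t_i}.$$

This is at most $1/\kappa$ times the value it holds in the layer, all of which belongs to the same cluster. Promoted customers also lose a factor $\kappa$.

So the total value of the cluster's continuing customers falls by a factor $\kappa$ at each layer. After $x$ layers it is at most $D\kappa^{-x}<\kappa^{-x/2}\le\kappa^{-\bar t}$. Hence nobody fails.

*Phases 2 and 3.* Clocks never decrease, and the members of each rung are independent. Fix an assignment $\sigma$ of the final members of rung $u$, with at most $C$ per server.

When member $j$ arrived, $\sigma(j)$ was not frozen at rung $u$. Otherwise earlier members would use all the capacity of a full set containing $\sigma(j)$. At each lower rung $j$ was spanned, so $\sigma(j)$ was deleted or frozen there. Thus the clock of $\sigma(j)$ was exactly $u$.

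Lemma 8 applies with $c=C$ and gives load $O(xL)$ per ladder. A server is used by at most two ladders in Phase 2 and one in Phase 3.

*Diverted customers.* We use (2). Those with menus of size $D$ can be given distinct servers, because their cluster has at most $D$ customers. The others have their entire neighborhoods as menus, so they can follow an optimal assignment of $A$. Lemma 8, with zero clocks and $c=M(A)+1$, gives load $O(x(M(A)+1))$. ∎

*Proof of Theorem 2.* Given a run of ASSIGN with maximum load at most $S$, each customer is served with probability exactly $1/S$. Also, $S$ is determined by the history. Therefore

$$\operatorname{FAIR\text{-}S}\ge\mathbb E\big[\mathbf 1\{\text{maximum load}\le S\}/S\big].$$

With probability at least $\frac13(1-\frac1n)-\frac1n\ge\frac14$, the conclusion of Theorem 1 holds and $M(A)\le L$. On this event the maximum load is at most $S$, and Lemma 2 gives $1/S\ge\mathrm{OPT}/(216c^*x)$. Since $x=O(\Psi)$, the theorem follows. ∎

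## 4. A Matching Upper Bound on the Competitive Ratio

**Theorem 3.** *For every $0\le k\le\infty$, the competitive ratio with $n$ servers and $k$ days of history is*

$$O\left(\frac1{\ln\ln n+\sqrt{\ln n/\ln(k+\ln n)}}\right).$$

For $k\ge\ln^5n$ this matches Theorem 2. Through LOTTERY, it also shows that the factor $x$ in Theorem 1 is optimal up to a constant.

**Example 1 (Overflow pools).** Fix $T\ge4$. There are $m$ *private* servers and disjoint *pools* $\Pi_1,\dots,\Pi_T$ of further servers. Type $(i,t)$, said to have *class* $t$, is adjacent to private server $i$ and to all of $\Pi_t$. The rate vectors of the private servers are drawn independently from a common distribution, once for all days.

Divide today into $T$ equal windows. A private server *follows the pattern through $t$* if, for each $s\le t$, it has exactly one arrival in window $s$, and that arrival has class $s$. If the rates are random, we also require its history to be empty. Let $p_t$ be the probability of this event, for $0\le t\le T$.

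Suppose a private server keeps its nine customers of highest class. Let $o_t$ be the expected number of class-$t$ customers it does not keep.

**Lemma 9.** *Suppose $p_T>0$ and $o_t\le T^{-t-4}p_t$ for $1\le t\le T$. Then the competitive ratio is at most $54/T$, on instances with at most $2\lceil4^{T+1}T^2/p_T\rceil$ servers.*

*Proof.* Put

$$m=\lceil4^{T+1}T^2/p_T\rceil,\qquad v_t=4^{-t-1}mp_t,\qquad|\Pi_t|=\lfloor v_t/T\rfloor.$$

Then $v_t\ge T^2$, and the pools have at most $m$ servers in total.

*Offline.* The hypothesis gives $|\Pi_t|\ge v_t/(2T)\ge2Tmo_t$. By Markov's inequality, with probability at least $1/2$ every pool can serve all the customers of its class who are not kept. Let each private server serve a uniformly random kept customer. Averaged over the rates, $\mathrm{OPT}\ge1/18$.

*Online.* Fix an algorithm. Let $V_t$ consist of the private servers that follow the pattern through $t$ and whose first $t$ customers are each served by a pool with probability at most $1/T$. This probability is over the algorithm's coins, so $V_t$ is determined by the data observed through window $t$.

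Condition on the data through window $t-1$. The private servers remain independent. Those in $V_{t-1}$ share one posterior on rates, since Poisson likelihoods depend only on counts. So each continues the pattern independently, with probability $p_t/p_{t-1}$.

If $|V_{t-1}|\ge v_{t-1}$, the expected number continuing is at least $4v_t$. By a Chernoff bound, at least $2v_t$ continue, except with probability $e^{-T^2/2}$. The capacity of $\Pi_t$ allows at most $T|\Pi_t|\le v_t$ of their new customers to be served there with probability above $1/T$. Hence $|V_t|\ge v_t$.

The same Chernoff bound gives $|V_0|\ge v_0$. So $V_T$ is nonempty with probability at least $1-(T+1)e^{-T^2/2}\ge1-1/T$.

A server in $V_T$ has exactly one customer of each class, and it serves one of them with probability at most $1/T$. That customer's type has service rate at most $2/T$. So the average value of the algorithm is at most $3/T$, and some fixed choice of rates gives ratio at most $54/T$. ∎

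*Proof of Theorem 3.* We make two choices of rates. Both use $\mathbb E[(\operatorname{Pois}(\lambda)-9)^+]\le\lambda^{10}/10!$.

*Known rates.* Give class $t$ the rate $\lambda_t=T^{-2^t}$ at every private server. Then

$$p_t\ge\frac1e\prod_{s\le t}\frac{\lambda_s}{T}\ge\frac{\lambda_t^4}e,\qquad o_t\le\frac{(2\lambda_t)^{10}}{10!}\le\lambda_t^{10}.$$

Lemma 9 applies with $\ln m=O(2^T\ln T)$. So we can take $T=\Omega(\ln\ln n)$, padding with isolated servers.

*Hidden rates.* Let $\varepsilon=1/((k+1)T^2)$. Give each private server a hidden *grade* in $\{1,\dots,T\}$, with

$$\Pr[\text{grade}\ge t]=\pi_t:=\varepsilon^{5t(t-1)}.$$

At grade $t$, each class below $t$ has rate $T\varepsilon$, class $t$ has rate $\varepsilon^t$, and higher classes have rate zero. The total rate is at most $1/(k+1)$. Counting only servers of grade exactly $t$ gives

$$p_t\ge\frac{\pi_t}2\cdot\frac1e\cdot\varepsilon^{t-1}\cdot\frac{\varepsilon^t}T.$$

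A class-$t$ customer is kept unless the grade exceeds $t$, or the grade equals $t$ and more than nine class-$t$ customers arrive. Since $\pi_{t+1}=\pi_t\varepsilon^{10t}$, we get $o_t\le2\pi_t\varepsilon^{10t}$. Therefore

$$o_t/p_t\le4eT\varepsilon^{8t+1}\le T^{-t-4}.$$

Lemma 9 applies with $\ln m=O(T^2\ln((k+1)T))$. So we can take $T$ to be a small constant times $\sqrt{\ln n/\ln(k+\ln n)}$, whenever that is at least $4$. The better of the two constructions proves the theorem. ∎

## 5. Short-run Fairness with Heterogeneous Groups

For a group containing several types, the objective uses the group's total service and total arrivals.

**Proposition 1.** *With known rates and disjoint groups of two types each, the competitive ratio is $O(n^{-1/4})$.*

*Proof.* Take $h^4$ groups and $n=h^4+1$ servers. Each group has a *scarce* type of rate $1$, adjacent only to one common server. It also has a *local* type of rate $3\ln h$, adjacent only to the group's own server.

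With probability at least $1/2-o(1)$, every group has at most $h$ arrivals, and at most $2h$ scarce customers belong to groups with no local arrival. A clairvoyant serves one local customer in each group that has one. It runs a lottery on the common server among those at most $2h$ scarce customers. Thus $\mathrm{OPT}=\Omega(1/h)$.

Now fix an online algorithm. With probability $1-e^{-\Omega(h)}$, at time $1/2$ at least $h^{5/2}/4$ groups have had a scarce arrival and no local one. At most $h^2$ of them have received expected service above $h^{-2}$.

Each of the others independently has no further arrival with probability $e^{-1/2}h^{-3/2}$. So one of them ends the day with service rate at most $h^{-2}$, except with probability $e^{-\Omega(h)}$. The online value is $O(h^{-2})$, and the ratio is $O(1/h)$. ∎

## 6. Conclusion and Reservations

We have determined the order of the competitive ratio for short-run fairness on general graphs, for every amount of history from $\ln^5n$ days to full knowledge of the rates.

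The result has limits. Our constants are very large, so the algorithm establishes the tradeoff but is not ready for use. For fewer than $\ln^5n$ days, Theorem 3 still applies, but we prove no matching guarantee. Our hard instances use large pools, so they do not settle the case in which every customer has only two unit-capacity neighbors. Finally, the objective concerns chances of service, and LOTTERY protects those chances by leaving some capacity idle.

## Appendix A. Missing Proofs from Section 3

### Proof of Lemma 4

For an alarm of server $i$, let $\varphi_i(\rho)$ be its probability on $B=B_4$, and let $p$ be its tolerance. This probability is unchanged when all ranks shift by the same amount. By Lemma 3, it is nondecreasing in every rank other than $\rho_i$.

**Step 1: few alarms ring.** We show that for any $\rho$, with $W=\sum_ie^{\rho_i}$,

$$\sum_ie^{\rho_i}\sum_{\text{alarms of }i}\frac{\varphi_i(\rho-2\eta\mathbf e_i)}{p}\le\frac W4.\tag{6}$$

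Apply Lemma 1 to the least number of customers whose removal leaves $M\le L$. On one day this number is zero with probability at least $1/3$. So its mean on half a day is at most $24$. Splitting $B$ into eight half-days, we can remove $f$ customers to leave $M\le8L$, where $\mathbb Ef\le192$.

For $r<\rho_{\max}$, let $Z_r\ne\emptyset$ be the set of deleted servers and $U_r$ the set frozen by $B$. Let $n_r$ count the customers with $N_j\subseteq U_r\cup Z_r$. Then

$$16L|U_r|\le n_r\le8L(|U_r|+|Z_r|)+f.$$

It follows that $\mathbb E|U_r|=O(|Z_r|)$ and $\mathbb En_r=O(L|Z_r|)$.

Let $z_j=\sup\{r<\rho_{\max}:N_j\subseteq U_r\cup Z_r\}$, so that $z_j\ge b_j$. The sets $U_r\cup Z_r$ shrink as $r$ grows, and $\int_{-\infty}^{\rho_{\max}}|Z_r|e^r\,dr=W$. Hence

$$\mathbb E\sum_{j\in B}e^{z_j}=O(LW),\qquad\mathbb E\int_{-\infty}^{\rho_{\max}}|U_r|e^r\,dr=O(W).\tag{7}$$

The distribution function $\Phi$ of a mark satisfies $\Phi(u+2\eta)\le e\,\Phi(u)+2/(n^2-1)$ for every real $u$. Conditioning on the other marks therefore gives, for each customer $j$ and each $s\ge1$,

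$$\sum_i\Pr[i\text{ is among the first }s\text{ servers of }j\text{ under }\rho-2\eta\mathbf e_i]\le4s.\tag{8}$$

The numbers $z_j$ do not depend on the marks. In alarms (A2) and (A3), lowering $\rho_i$ by $2\eta$ has the same effect on the set of deleted servers as lowering only the threshold. We can now bound each kind of alarm.

- A customer counted in (A1) has $\rho_i\le z_j+2$. By (7), (8) and Markov's inequality, these alarms contribute $O(W/c_1)$ to (6).
- A customer counted in (A2) has $\rho_i\le z_j+h+1$. In the same way, each $h$ contributes $O(W/\ln n)$.
- If (A3) rings, then $i\in U_r$ for all $r\in[\rho_i,\rho_i+g_t-2\eta]$, and this interval lies below $\rho_{\max}$. By (7) and (1), each $t$ contributes $O(e^{-g_t/2}W)=O(W/\ln n)$.

There are $O(\ln\ln n)$ values of $h$ and $t$. So (6) holds for large $c_1$ and $n$.

**Step 2: the estimates are accurate.** Each round uses fresh days, and every tolerance is at least $k^{-1/4}$. The number of blocks times the tolerance is $\Omega(k^{3/4}/\ln^2n)=\Omega(\ln^{7/4}n)$.

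By Chernoff bounds, the following holds with probability at least $1-n^{-2}$. Every estimate above $p$ has true value at least $p/2$, and every other estimate has true value at most $2p$. Assume this from now on.

**Step 3: the ranks stay small.** At any time, consider a server with $\rho_i>0$. Since its last increase, the other ranks have only risen. So one of its alarms has $\varphi_i(\rho-2\eta\mathbf e_i)\ge p/2$. By (6), such servers carry at most half of $W$. Thus $W\le2n$, and every rank is at most $\ln2n$.

**Step 4: all alarms are quiet at the end.** By Step 3, no server is raised in all $R$ rounds. Let $\rho'$ be the ranks at the start of the last round in which $i$ is not raised. From then on, no other rank gains more than $\eta$ relative to $\rho_i$. By shift invariance and monotonicity, the final ranks satisfy

$$\varphi_i(\rho)\le\varphi_i(\rho'-\eta\mathbf e_i)\le2p$$

for every alarm of $i$.

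**Step 5: from alarms to expectations.** Property (P3) is immediate, because one day can be coupled inside four. Property (P1) follows from Lemma 1 with $a=2$, applied to the number of customers with first choice $i$.

For (P2), let $\mathcal T$ be the set of types with $i\in Q_j$. Let $\nu$ denote nullity, that is, size minus rank, in the matroid at threshold $\rho_i-h$. Put

$$F(B)=\nu(B)-\nu(B\setminus\mathcal T).$$

Adding a customer raises the nullity of a set by one exactly when the set spans that customer. So every increment of $F$ is $0$ or $1$.

Removing a customer that the others do not span leaves the nullity unchanged. So $F(B)$ is at most the count in alarm (A2), and $\Pr[F(B_4)\le LDe^h\ln n]\ge3/4$. Lemma 1 then gives $\mathbb EF(B_2)\le2LDe^h\ln n$.

Finally, $F(B_2)$ is at least the number of second-day customers in $\mathcal T$ spanned by the first day. The expectation of this number is the left side of (P2). ∎

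### Proof of Lemma 7

Let $K^d(j)$ be the $d$-cluster of $j$ in $A+j$, taken to be empty if $j$ is inactive. Put $\theta_d=12^{-d}/2$, so that $\theta_{3x}\ge e^{-8x}$. We prove by induction that, for every type $j$ and every $s\ge1$,

$$\Pr[|K^d(j)|\ge s]\le e^{-\theta_ds}.\tag{9}$$

For $d=0$ this is (3). Assume it for $d$, and write $\theta=\theta_{d+1}$ and $K=K^d(j)$. Then $\mathbb Ee^{6\theta|K|}\le2$. By the Cauchy–Schwarz inequality, every event $\mathcal E$ satisfies

$$\mathbb E\big[\mathbf 1_{\mathcal E}\,|K|e^{2\theta|K|}\big]\le\theta^{-1}\,\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{3\theta|K|}\big]\le2\theta^{-1}\sqrt{\Pr[\mathcal E]}.\tag{10}$$

The $(d+1)$-cluster of $j$ is a union of $d$-clusters. Arrange them in a spanning tree rooted at the one containing $j$. Each other node has an *entry customer* $j'$ and an *entry server* $i\in E^{d+1}(j')$, where $i$ lies on the list of some customer in the parent.

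Record the tree as a *scheme*. This is a rooted tree with ordered children, in which each node has a size $s'\ge1$ and each non-root node has an entry type $j'$ and an entry server $i$. To a non-root node we attach the following increasing event, evaluated in $A+j'$:

- $i\in E^{d+1}(j')$;
- $|K^d(j')|\ge s'$;
- the entry servers of all its children lie on lists of customers in $K^d(j')$.

At the root, use $j$ in place of $j'$, and replace the first condition by the condition that $j$ is active.

By Lemma 5, each actual $d$-cluster certifies its own event, and these certificates are disjoint. Give a node with $m$ children the weight $e^{\theta s'}\Pr[\text{its event}]/m!$, multiplied by $\lambda_{j'}$ unless it is the root. The factorials account for the possible orders of the children. The weight of a scheme is the product of its node weights. The Mecke formula and the BK inequality give

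$$\Pr[|K^{d+1}(j)|\ge s]\le e^{-\theta s}\cdot(\text{total weight of all schemes}).$$

Let $w_h$ be the maximum, over servers $i$, of the total weight of non-root subtrees with entry server $i$ and at most $h$ generations. Then $w_0=0$. The lists in a set $K$ contain at most $D|K|$ servers. Summing over sizes and children gives

$$w_{h+1}\le\max_i\sum_{j'}\lambda_{j'}\,\mathbb E\Big[\mathbf 1\{i\in E^{d+1}(j')\}\,|K^d(j')|\,e^{(\theta+Dw_h)|K^d(j')|}\Big].$$

If $w_h\le\theta/D$, then (10) and Lemma 6 give $w_{h+1}\le2\theta^{-1}e^{-30x}\le\theta/D$. So this bound holds for every $h$.

The same calculation at the root, using (3), bounds the total weight by $2\theta^{-1}e^{-250x}\le1$. This proves (9).

By (P1), the total arrival rate is at most $c_2Ln$. So the expected number of customers in clusters larger than $D$ is at most

$$c_2Ln\,e^{-\theta_{3x}D}\le c_2\,n\ln n\cdot e^{-e^x}\le n^{-2},$$

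since $e^x\ge\ln^4n$. ∎
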